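\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\frH}{{\mathfrak H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Rigidity of the Converse Hawking-Unruh Effect]
{Spectrum Condition and Rigidity for the Converse Hawking-Unruh Effect}
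\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guido and Longo associated a positive energy evolution $V$ with every local
net on the de Sitter spacetime $dS^d$ whose vacuum is thermal for geodesic
observers. We show that $V$ and the space translations of the steady state
universe form a representation of $\R^d$ with spectrum in the forward light
cone. Conversely, such a spectrum condition implies the Gibbons-Hawking
effect.

We then determine how geometric $V$ can be. A Haag dual net is conformal as
soon as $V(t)$, for one $t\neq0$, maps the algebra of one double cone of the
steady state universe into the algebra of another. If $d\geq3$, it suffices
that the image be localized in one wedge which contains the translated double
cone and crosses the cosmological horizon. No fields, additivity or phase
space conditions are assumed.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

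\section{Introduction}

A freely falling observer in the de Sitter spacetime $dS^d$ finds the vacuum
in thermal equilibrium \cite{GH}. In algebraic terms, the vacuum is a KMS
state on the algebra $\A(W)$ of the observer's wedge $W$ with respect to the
boosts. Since no Killing flow of $dS^d$ is everywhere timelike, this
\emph{geodesic KMS property} is commonly adopted as a substitute for the
spectrum condition \cite{BB}.

Guido and Longo \cite{GL} discovered a converse effect. The past $\N$ of the
observer, the steady state universe, is conformal to a half of Minkowski
spacetime, and so inherits time translations $\mu_t$. These are not
isometries. Nevertheless, for every net $\A$ with the geodesic KMS property,
there is a unitary group $V(t)=e^{itH}$ with $H\geq0$, fixing the vacuum, such
that
\[
V(t)\A(W)V(-t)=\A(\mu_tW),\qquad t\geq0 .
\]
If $\A$ is conformal, this \emph{dethermalizing flow} implements $\mu$ on all
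regions. In general it was shown to act geometrically on the one-parameter
family of regions $\mu_sW$ and on their reflections. Conformal nets are
characterized in \cite{GL} by the geometric action of the modular groups of
all double cones. It is also remarked there, with reference to \cite{Ku}, that
stronger localization properties of $V$ would force a geometric action.

Our first result upgrades $H\geq0$ to the relativistic spectrum condition. The
space translations of $\N$ are isometries; let $\mathbf P$ be their generator.
We prove that $H$ commutes with $\mathbf P$ and that
\[
H\geq|\mathbf P| .
\]
The resulting representation of $\R^d$ acts geometrically on all forward cones
of $\N$. It depends on the observer only through the horizon and the unit of
length. We also prove the converse, so that
\[
\boxed{\text{geodesic KMS property}\iff\text{spectrum condition}}
\]
for local covariant nets with the Reeh-Schlieder property (Theorems
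\ref{spectrum} and \ref{converse}).

Our main result, Theorem \ref{main}, shows that conformal invariance follows
from a single instance of localization. Let $\A$ be Haag dual, and suppose
that
\[
V(t)\A(\cO)V(-t)\subset\A(\cO_1)
\]
for \emph{one} $t\neq0$ and \emph{one} pair of double cones with closure in
$\N$. Here $\cO$ may be arbitrarily small and $\cO_1$ arbitrarily large. Then
$\A$ is conformal.

For $d\geq3$ we obtain a sharp alternative. Given a wedge $W_1\supset\mu_t\cO$,
a geometric action would predict
\[
V(t)\A(\cO)V(-t)\subset\A(W_1).
\]
If $W_1\subset\N$, the prediction is correct for every net. If $W_1$ crosses
the horizon, it is wrong for every $t\ne0$ and every $\cO$, unless $\A$ is
conformal.

Let us compare with earlier work. Horizon translations were related to the
Hawking temperature in \cite{SV,GL01}, and positivity of the energy on
cosmological horizons was studied for free fields in \cite{DMP}. Commuting
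positive generators attached to null cuts appear in the physics literature
\cite{CTT}, see \cite{Ro} for the de Sitter horizon, and were constructed for
free fields on a null plane in \cite{MTW}. Theorem \ref{spectrum} is a model
independent statement of this kind, and its proof is in the spirit of
Wiesbrock's work \cite{W1,W2}. The KMS property was derived from an
analyticity condition on de Sitter Wightman functions in \cite{BEM}. It was
derived from positivity of the energy in \cite{BGL93} and, for general Lie
groups, in \cite{MNO}. In the last two papers the positive generators belong
to the symmetry algebra, which cannot happen for $SO_0(d,1)$, $d\geq3$
\cite[Prop.~4.8]{GL}.

The closest predecessors of Theorem \ref{main} are Kuckert's uniqueness
theorems \cite{Ku}. They concern modular groups of translation covariant nets
on Minkowski spacetime, and assume a local action on all double cones, or on
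all local observables, at all times. In our case translation covariance is
part of the conclusion. We share with \cite{Ku} the use of the
Borchers-Vladimirov double cone theorem. Our other tool is a version for nets
of the timelike tube theorem \cite{Bo61,Ar}, which we prove by the microlocal
method used for fields by Strohmaier and Witten \cite{SW}.

\section{General Structure}

\subsection{Geometrical preliminaries}
Throughout, $d\geq2$, the de Sitter radius is $1$, and $G=SO_0(d,1)$.

\subsubsection{Points as balls}
We write $dS^d=(0,\pi)\times S^{d-1}$, with metric
$(d\tau^2-dv^2)/\sin^2\tau$. With $x=(\tau,v)$ we associate the open ball
$B_x\subset S^{d-1}$ of centre $v$ and radius $\tau$. The group $G$ acts on
$S^{d-1}$ by M\"obius transformations, $B_{gx}=gB_x$, and the action on $dS^d$
extends continuously to $[0,\pi]\times S^{d-1}$. A point $y$ is in the timelike
future of $x$, written $x\ll y$, iff $\bar B_x\subset B_y$.

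Double cones and wedges are the regions
\[
\cO(p,q)=\{x:p\ll x\ll q\},\qquad W(w,z)=\{x:w\in B_x,\ z\notin\bar B_x\},
\]
where $p\ll q$ are in $dS^d$ and $w\neq z$ are in $S^{d-1}$. The spacelike
complement of $W(w,z)$ is the antipodal wedge $W(z,w)$, and
\begin{equation}\label{inwedge}
\cO(p,q)\subset W(w,z)\iff w\in\bar B_p\ \text{ and }\ z\notin B_q .
\end{equation}
The wedge $W(w,z)$ is generated by the timelike geodesic $\g_{w,z}$, which runs
from the boundary point $w^-=(0,w)$ to the boundary point $z^+=(\pi,-z)$. The
boosts $\Lambda_{W(w,z)}(s)$ translate its proper time. For a timelike geodesic
$\g$ parametrized by proper time we put $\g[s,s']=\cO(\g(s),\g(s'))$, where we
allow infinite values of $s$ and $s'$.

\subsubsection{The steady state universe}
Identify $S^{d-1}$ with $\R^{d-1}\cup\{\infty\}$ and set
\[
\N=\{x:\infty\notin\bar B_x\},\qquad \frH=\partial\N .
\]
On the horizon $\frH$, the ball $B_x$ is a half-space. Thus $\frH$ is connected
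if $d\geq3$ and has two components if $d=2$, and $W(w,z)$ meets $\frH$ iff both
$w$ and $z$ are finite.

For $x\in\N$, let $x_0$ be the Euclidean radius of $B_x$ and $\bx$ its
Euclidean centre. In these coordinates $\N=\{(x_0,\bx)\in\R^d:x_0>0\}$, with
metric $(dx_0^2-d\bx^2)/x_0^2$, and $z^-=(0,z)$ for finite $z$. Space
translations, rotations and dilations belong to $G$. With $V_+$ the open
forward light cone and $e_0=(1,\mathbf 0)$, we set
\[
\mu_tx=x+te_0,\qquad C(p)=p+V_+\quad(p_0\geq0),\qquad W=W(0,\infty)=C(0).
\]
Then $\Lambda_W(s)$ is the dilation by $e^s$, and $C(p)\subset W(w,\infty)$ for
$w\in\bar B_p$. We write $\cO\Subset D$ if the closure of $\cO$ lies in $D$.
Small double cones will mostly be taken of the form
\[
\cO_\eps(x)=\cO(x,x+\eps x_0e_0),\qquad x\in\N .
\]

Let $\g$ be a timelike geodesic with $\g(0)\in\N$, and let $\eps>0$. For all
sufficiently small $\ell>0$,
\begin{equation}\label{small}
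\g[s,s+\ell]\subset\cO_\eps(\g(s)),\qquad s\leq-\ell .
\end{equation}
Indeed, up to a shift of $s$, the coordinate $x_0$ along $\g$ is a multiple of
$e^s$ or of $e^s/(1-e^{2s})$. Hence $\log x_0$ has bounded derivative in the
past of $\g(0)$. For $x=\g(s)$, $y=\g(s+\ell)$ and $\ell$ small, this gives
$|\by-\bx|<y_0-x_0\leq\eps x_0/2$, which implies (\ref{small}).

\subsection{Local algebras and real subspaces}
A net $\A$ assigns to each double cone a von Neumann algebra on a Hilbert space
$\cH$. For any other region $D$, the algebra $\A(D)$ is generated by the
algebras of the double cones contained in $D$. We consider the following
properties.
\smallskip

\noindent{\bf a) Isotony and locality.} $\A$ preserves inclusions, and algebras
of spacelike separated double cones commute.
\smallskip

\noindent{\bf b) Covariance.} $\Ad U(g)\A(\cO)=\A(g\cO)$ for a continuous
unitary representation $U$ of $G$.
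\smallskip

\noindent{\bf c) Vacuum.} A $U$-invariant unit vector $\Omega$ is cyclic for
every $\A(\cO)$.
\smallskip

\noindent{\bf d) Geodesic KMS property.} $\Omega$ defines a KMS state on
$\A(W)$, at some positive temperature, for $\Ad U(\Lambda_W(\cdot))$.
\smallskip

Together they are equivalent to the axioms of \cite{GL}, by Prop.~2.2 and
Lemma~2.3 there. We assume all four, except in Theorem \ref{converse}. We denote
by $U(\bx)$ and $D(\lambda)$ the unitaries of space translations and dilations,
and by $\Delta$, $J$ the modular objects of $(\A(W),\Omega)$. Borchers and
Buchholz \cite{BB} proved that
\[
\Delta^{-is}=D(e^{2\pi s}),\qquad \A(W)'=\A(W'),
\]
and that $J$ implements, on all wedge algebras, the reflection in the edge of
$W$.

The net is \emph{Haag dual} iff $\A(\cO)=\bigcap_{W_1\supset\cO}\A(W_1)$ for all
double cones, the intersection being over wedges \cite[Prop.~2.4]{GL}. In that
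case $J$ acts geometrically on all regions. Composing it with a rotation by
$\pi$ that exchanges $W$ and $W'$, we get an antiunitary $\Theta$ fixing
$\Omega$ and an isometry $\theta$ with
\begin{equation}\label{Theta}
\Theta\A(D)\Theta^{-1}=\A(\theta D),\qquad\theta W=W,\qquad
\theta(ae_0)=a^{-1}e_0 .
\end{equation}

\subsubsection{Real subspaces}
For a region $D$ and a double cone $\cO$ we put
\[
K(D)=\overline{\A(D)_{\rm sa}\Omega},\qquad
\hat K(\cO)=\bigcap_{W_1\supset\cO}K(W_1),
\]
and we abbreviate $K(w,z)=K(W(w,z))$ and $K=K(W)$. Scalar products are linear
in the second variable. The symbol $\perp$ always denotes \emph{symplectic}
orthogonality: $\xi\perp\eta$ means $\im(\xi,\eta)=0$.

By wedge duality, $\chi\in K(w,z)$ iff $\chi\perp K(z,w)$. The pairs $(w,z)$ for
which this holds form a closed set, because $U$ is continuous. Moreover
\begin{equation}\label{orth}
\hat K(\cO(p,q))\perp\hat K(\cO(p',q'))\qquad
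\text{if }p\not\ll q'\text{ and }p'\not\ll q,
\end{equation}
as one sees from (\ref{inwedge}) by choosing $w\in\bar B_p\setminus B_{q'}$ and
$z\in\bar B_{p'}\setminus B_q$.

\begin{Lemma}\label{span}
For $\g=\g_{w,z}$ and any $\ell>0$, the space $K(w,z)$ is the closed real span
of the spaces $K(\g[s,s+\ell])$, $s\in\R$.
\end{Lemma}

\begin{proof}
Let $K_0\subset K(w,z)$ be their real span. Then $K_0+iK_0$ is dense and
invariant under the modular group of $W(w,z)$. It is therefore a core for the
Tomita operator, which means that $K_0$ is dense in $K(w,z)$.
\end{proof}

\begin{Lemma}\label{operator}
Let $\A$ be Haag dual, $\cO$ a double cone and $W_0\supset\cO$ a wedge. If
$X=X^*\in\A(W_0)$ and $X\Omega\in\hat K(\cO)$, then $X\in\A(\cO)$.
\end{Lemma}

\begin{proof}
Given a wedge $W_1\supset\cO$, choose selfadjoint $X_n\in\A(W_1)$ with
$X_n\Omega\to X\Omega$. The double cone $\cO^a$ antipodal to $\cO$ lies in
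$W_0'\cap W_1'$, so $X_n\to X$ pointwise on the dense subspace
$\A(\cO^a)\Omega$. This subspace is a core for all these operators. Hence
$X_n\to X$ in the strong resolvent sense \cite[Thm.~VIII.25]{RS}, and
$X\in\A(W_1)$.
\end{proof}

\subsubsection{Modular inclusions and conformal nets}
We shall use three known results. In the first two, $\M$ is a von Neumann
algebra with cyclic and separating vector $\Omega$.

\emph{Borchers' theorem} \cite{Bo92}. Let $V$ be a one-parameter unitary group
with positive generator, fixing $\Omega$, with $\Ad V(t)\M\subset\M$ for
$t\geq0$. Then $\Delta_\M^{-is}V(t)\Delta_\M^{is}=V(e^{2\pi s}t)$ and
$J_\M V(t)J_\M=V(-t)$.

\emph{Wiesbrock's theorem} \cite{W1,AZ}. Let $\cP\subset\M$ have $\Omega$ as a
cyclic vector, with $\Ad\Delta_\M^{-is}\cP\subset\cP$ for $s\geq0$. Then
$\cP=\Ad V(1)\M$ for a group $V$ as in Borchers' theorem. Consequently
\begin{equation}\label{hsm}
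\Delta_\cP^{-is}=V(1-e^{2\pi s})\Delta_\M^{-is},
\end{equation}
and $V$ is unique.

\emph{The Guido-Longo criterion} \cite[Thm.~3.8, Cor.~3.13]{GL}. As in that
paper, $\A$ is \emph{conformal} if it is covariant under a local unitary
representation, extending $U$, of the conformal group with Lie algebra
$so(d,2)$, also when $d=2$. For a double cone $\cO$, set
$\Lambda_\cO=\varphi\Lambda_W\varphi^{-1}$, where $\varphi$ is a conformal
transformation, connected to the identity, with $\varphi W=\cO$. The net is
conformal if, for all double cones $\tilde\cO\subset\cO$,
\begin{equation}\label{lmc}
\Ad\Delta_\cO^{is}\A(\tilde\cO)=\A(\Lambda_\cO(-2\pi s)\tilde\cO).
\end{equation}

\section{The Spectrum Condition}

We shall say that $\A$ satisfies the \emph{spectrum condition} if there is a
continuous unitary representation $T$ of $\R^d$, fixing $\Omega$, such that
\begin{itemize}
\item $T(0,\bx)=U(\bx)$ for $\bx\in\R^{d-1}$;
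\item $t\mapsto T(ta)$ has positive generator for $a\in V_+$;
\item $\Ad T(a)\A(W)\subset\A(W)$ for $a\in V_+$.
\end{itemize}

\subsection{From temperature to energy-momentum}
Since $\lambda C(e_0)\subset C(e_0)$ for $\lambda\geq1$, Wiesbrock's theorem
applies to $\A(C(e_0))\subset\A(W)$. The resulting group $V(t)=e^{itH}$ is the
dethermalizing flow of \cite[Thm.~4.10]{GL}. It satisfies
\begin{equation}\label{V}
D(\lambda)V(t)=V(\lambda t)D(\lambda),\qquad
\Ad V(t)\A(W)=\A(C(te_0))\quad(t\geq0),
\end{equation}
and it commutes with the rotations of $\R^{d-1}$ by uniqueness.

\begin{Thm}\label{spectrum}
Let $\A$ satisfy {\bf a)}--{\bf d)}. Then:
\begin{itemize}
\item[$(i)$] $V$ commutes with the space translations, and the spectrum
condition holds with $T(t,\bx)=V(t)U(\bx)$;
\item[$(ii)$] $\Ad T(a)\A(C(p))=\A(C(p+a))$ whenever $p_0\geq0$ and
$p_0+a_0\geq0$;
\item[$(iii)$] the kernel of $H$ is the space of $U$-invariant vectors.
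\end{itemize}
\end{Thm}

\begin{proof}
Let $|\bv|\leq1$. Wiesbrock's theorem also applies to
$\A(C(e_0+\bv))\subset\A(W)$, and gives a group $V_\bv$ with positive
generator. Now $\A(C(e_0+\bv))=\Ad U(\bv)\A(C(e_0))$, so (\ref{hsm}) computes
the modular group of this algebra in two ways:
\[
V_\bv(1-\lambda)D(\lambda)=U(\bv)V(1-\lambda)D(\lambda)U(-\bv),\qquad\lambda>0 .
\]
As $D(\lambda)U(-\bv)=U(-\lambda\bv)D(\lambda)$, setting $t=1-\lambda$ gives
\begin{equation}\label{key}
V(t)U(t\bv)=U(-\bv)V_\bv(t)U(\bv),\qquad t<1 .
\end{equation}
The right hand side is a one-parameter group. Thus, for $s,t<0$,
\[
V(s)U(s\bv)V(t)U(t\bv)=V(s+t)U((s+t)\bv),
\]
that is, $U(s\bv)V(t)=V(t)U(s\bv)$. So $T$ is a representation of $\R^d$. By
(\ref{key}), the group $t\mapsto T(t,t\bv)$ is unitarily equivalent to $V_\bv$
and has positive generator. By (\ref{V}) and covariance,
$\Ad T(a)\A(W)=\A(C(a))$ if $a_0\geq0$. This proves $(i)$ and $(ii)$.

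If $H\xi=0$, then $\xi$ is fixed by the space translations, by $(i)$. These form
a closed noncompact subgroup of the simple group $G$, so $\xi$ is $U$-invariant
by the vanishing of matrix coefficients at infinity \cite{HM}. Conversely, if
$\xi$ is $U$-invariant, then $\|V(t)\xi-\xi\|=\|V(\lambda t)\xi-\xi\|\to0$ as
$\lambda\to0$.
\end{proof}

The flow attached to the observer in $W+\bx$ is $\Ad U(\bx)V=V$. So all geodesic
observers with horizon $\frH$ have the same dethermalizing flow, up to the unit
of time.

\begin{Cor}\label{always}
Let $\cO=\cO(p,q)$, with $\cO\Subset\N$ and $\mu_t\cO\Subset\N$. Then
$\Ad V(t)\A(\cO)$ is contained in $\A(C(\mu_tp))$, hence in $\A(W_1)$ for every
wedge $W_1$ with $\mu_t\cO\subset W_1\subset\N$.
\end{Cor}

\begin{proof}
Apply $(ii)$ to $C(p)\supset\cO$. The wedges in question are the $W(w,\infty)$
with $w\in\bar B_{\mu_tp}$, and they contain $C(\mu_tp)$.
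\end{proof}

\subsection{From energy-momentum to temperature}
The next proof begins as in \cite{BGL93}, by comparing the modular group with
the boosts. The discrepancy is then removed by moving the horizon.

\begin{Thm}\label{converse}
Let $\A$ satisfy {\bf a)}, {\bf b)}, {\bf c)} and the spectrum condition. Then
the geodesic KMS property holds, at temperature $1/2\pi$.
\end{Thm}

\begin{proof}
The boosts of a wedge $W_1$ preserve $\A(W_1)$ and $\Omega$, so they commute
with $\Delta_{W_1}$ and $J_{W_1}$. We may thus define a selfadjoint operator
$Y(W_1)$, commuting with these boosts, by
\[
e^{isY(W_1)}=\Delta_{W_1}^{is}U(\Lambda_{W_1}(2\pi s)).
\]
We have $Y(gW_1)=\Ad U(g)Y(W_1)$ and $JY(W)J=-Y(W)$. We must show that $Y(W)=0$.

By Borchers' theorem, $\Delta^{-is}T(a)\Delta^{is}=T(e^{2\pi s}a)$ for
$a\in V_+$, hence for all $a\in\R^d$. So $Y(W)$ commutes with every $U(\bx)$.
It follows that $Y(W(w,z))$ depends only on $z$. We denote it by $Y_z$.

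Let $B$ be the positive operator with $B^{-is}=D(e^{2\pi s})$. It commutes with
$Y_\infty$ and $Y_0$, and
\[
\Delta^{-1}=e^{-Y_\infty}B^{-1},\qquad\Delta_{W'}=e^{Y_0}B^{-1}
\]
in the sense of the joint functional calculus. By locality, the Tomita operator
of $\A(W)'$ extends that of $\A(W')$. Therefore $\Delta^{-1}\leq\Delta_{W'}$ as
quadratic forms. On the spectral subspace of $B$ for a compact subset of
$(0,\infty)$ we may cancel $B^{-1}$, obtaining $e^{-Y_\infty}\leq e^{Y_0}$ there.
Passing to resolvents, we get on all of $\cH$
\[
(1+e^{Y_z})^{-1}\leq(1+e^{-Y_\infty})^{-1}
\]
for $z=0$, and by translation for every finite $z$. Take $z=g\infty$ and let
$g\to1$. By continuity of $U$, the inequality persists for $z=\infty$, where it
says that $Y_\infty\geq0$. Since $JY_\infty J=-Y_\infty$, we conclude that
$Y_\infty=0$.
\end{proof}

\section{Localized Vectors}

From now on $T$ is the representation of Theorem \ref{spectrum}. If $\xi\in K$,
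then $\xi$ is in the domain of $\Delta^{1/2}$. So $\lambda\mapsto D(\lambda)\xi$
extends from $(0,\infty)$ to a bounded holomorphic function on the upper
half-plane. Likewise $T$ extends to a contraction valued holomorphic function
on $\R^d+iV_+$. Both extensions attain their boundary values strongly.

\subsection{Timelike deformations}
Let $S$ be a closed subset of a Lorentzian manifold. We say that $S$ has
\emph{causal normals} if, whenever $h$ is smooth and $h|_S$ has a local maximum
at $x$, the covector $dh(x)$ is causal or zero. This notion is conformally
invariant.

\begin{Lemma}\label{holmgren}
Let $X$ be open in a Minkowski spacetime, and let $F$ be a function on $X$ which
is the continuous boundary value of a holomorphic function on $X+iV_+$. Then
$\supp\im F$ has causal normals.
\end{Lemma}

\begin{proof}
The analytic wave front set of $F$ has its covectors in the dual cone of $V_+$
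\cite[Thm.~8.4.8]{Ho}. Hence that of $\im F$ contains only causal covectors. If
$h$, restricted to the support of a distribution, has a local maximum at $x$ and
$dh(x)\ne0$, then $(x,dh(x))$ is in the analytic wave front set
\cite[Thm.~8.5.6]{Ho}.
\end{proof}

\begin{Lemma}\label{tube}
Let $\Sigma$ be $\R$ or $S^{d-1}$, and let $X$ be open in $\R\times\Sigma$, with
metric $d\tau^2-dv^2$. Let $S\subset X$ have causal normals. Let
$c_\alpha:[\tau_0,\tau_1]\to\Sigma$, $\alpha\in[0,1]$, be smooth curves of speed
less than $1$, jointly continuous in $(\alpha,\tau)$, whose graphs lie in $X$ and
have their endpoints outside $S$. If the graph of $c_0$ misses $S$, so does the
graph of $c_1$.
\end{Lemma}

\begin{proof}
Consider the compact tubes
\[
E_\alpha=\{(\tau,v):\tau_0\leq\tau\leq\tau_1,\ {\rm dist}(v,c_\alpha(\tau))\leq r\}.
\]
For small $r>0$ they lie in $X$, their end faces miss $S$, and $E_0$ misses $S$.
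Suppose some tube meets $S$, and let $\alpha>0$ be the first such parameter. By
minimality, $S$ meets $E_\alpha$ only on its lateral boundary. At a point of
contact, $h=-{\rm dist}(v,c_\alpha(\tau))$ is smooth and $h|_S$ has a local
maximum. But $|\partial_\tau h|<1=|\nabla_vh|$, a contradiction.
\end{proof}

For $\chi\in\cH$, let $\Z(\chi)$ be the union of all double cones $\cO$ with
$\chi\perp K(\cO)$. By the Lebesgue covering lemma, $\chi\perp K(\cO)$ for all
sufficiently small double cones $\cO$ close to a given compact subset of
$\Z(\chi)$. This remark will take the place of additivity.

\begin{Lemma}\label{normals}
For every $\chi\in\cH$, the set $S=dS^d\setminus\Z(\chi)$ has causal normals.
\end{Lemma}

\begin{proof}
Suppose $h|_S$ has a local maximum at $x$, with $h(x)=0$ and $dh(x)$ spacelike.
By covariance we may take $x\in\N$. Subtract from $h$ the squared Euclidean
distance to $x$. Then there are a closed Euclidean ball $E\subset\N$ centred at
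$x$ and a $\delta>0$ such that $dh$ is spacelike on $E$ and the compact set
$E_1=\{y\in\partial E:h(y)\geq-\delta\}$ misses $S$. Choose $\eps>0$ such that
$\chi\perp K(\cO_\eps(y))$ for all $y$ in a neighbourhood of $E_1$.

Let $\phi\in K(\cO_\eps(e_0))$. Since $\cO_\eps(e_0)\subset C(e_0)$, we have
$\phi=V(1)\xi$ with $\xi\in K$. Put
\[
\phi(y)=U(\by)D(y_0)\phi=T(y)D(y_0)\xi,\qquad y\in\N .
\]
As $\phi$ varies, $\phi(y)$ runs through $K(\cO_\eps(y))$. The last expression
extends holomorphically to $\N+iV_+$. By Lemma \ref{holmgren}, the support of
$f(y)=\im(\chi,\phi(y))$ has causal normals. It misses $E_1$ by the choice of
$\eps$.

If $h$ exceeded $-\delta$ somewhere on $E\cap\supp f$, its maximum on this set
would be attained in the interior of $E$, which is impossible. So $f$ vanishes
on $E\cap\{h>-\delta\}$, for every $\phi$. Thus $\chi\perp K(\cO_\eps(y))$ for
all $y$ near $x$. Taking $y$ slightly in the past of $x$, we get $x\in\Z(\chi)$,
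a contradiction.
\end{proof}

\subsection{A localization criterion}
We now show that localization in a double cone can be read off at past infinity.
We use two notions.
\begin{itemize}
\item $\chi$ is \emph{confined by} $q\in\N$ if for every finite
$z\notin\bar B_q$ there is $w\in\bar B_q$ with $\chi\in K(w,z)$. It is
\emph{confined} if this holds for some $q$.
\item $\chi$ \emph{vanishes at} $z\in\R^{d-1}$ if, for some $\eps>0$, we have
$\chi\perp K(\cO_\eps(x))$ for all $x\in\N$ close enough to $(0,z)$.
\end{itemize}
A vector confined by $q$ is confined by any point of $\N$ in the future of $q$.
It also vanishes at every finite $z\notin\bar B_q$, because
$\cO_1(x)\subset W(\bx,w)$ for all $w\in\bar B_q$ when $x$ is close to $(0,z)$.

\begin{Prop}\label{criterion}
Let $p\ll q$ be points of $\N$ and $\chi\in K(C(p))$. If $\chi$ is confined, and
vanishes at every finite $z\notin\bar B_q$, then $\chi\in\hat K(\cO(p,q))$. In
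particular this is the case if $\chi$ is confined by $q$.
\end{Prop}

\begin{proof}
Fix $w\in B_p$ and a finite $z\notin\bar B_q$. By (\ref{inwedge}) and continuity,
it is enough to prove $\chi\perp K(z,w)$.

We first check that $\Z(\chi)$ contains all points of $dS^d$ close enough to any
of the following boundary points.
\begin{itemize}
\item The point $w^+$. Points near it belong to $W(\infty,w')$ for some
$w'\in B_p$, and $\chi\in K(C(p))\subset K(w',\infty)$.
\item The point $\infty^-$. Let $\chi$ be confined by $q'$. For $x$ near
$\infty^-$, the ball $\bar B_x$ misses $\bar B_{q'}$. Take a finite $z'\in B_x$,
and $w'\in\bar B_{q'}$ with $\chi\in K(w',z')$. Then
$x\in W(z',w')\subset\Z(\chi)$.
\item The points $(z')^-$ with $z'\notin\bar B_q$ finite. Here we use that $\chi$
vanishes at $z'$.
\end{itemize}

Join $z_0=\infty$ to $z_1=z$ by a path $z_\alpha$ in $S^{d-1}\setminus\bar B_q$.
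The geodesics $\g_{z_\alpha,w}$ are the images of one of them under a continuous
path in $G$. So they form a jointly continuous family of graphs over
$\tau\in[0,\pi]$. By the above and compactness, there is $\delta>0$ such that all
their points with $\tau\notin(\delta,\pi-\delta)$ lie in $\Z(\chi)$. Moreover
$\g_{\infty,w}\subset W(\infty,w)\subset\Z(\chi)$. By Lemmas \ref{tube} and
\ref{normals}, the whole geodesic $\g=\g_{z,w}$ lies in $\Z(\chi)$.

We claim that, for small $\ell$, we have $\chi\perp K(\g[s,s+\ell])$ for all
$s\in\R$. For $s$ larger than some $s_1$ this holds because
$\g[s,\infty]\subset W(\infty,w)$. For $s$ smaller than some $s_0$ it follows from
(\ref{small}), since $\chi$ vanishes at $z$. For $s\in[s_0,s_1]$ it follows from
the Lebesgue covering lemma. Lemma \ref{span} now gives $\chi\perp K(z,w)$.
\end{proof}

For a Haag dual net, put $\tilde V(u)=\Theta V(u)\Theta^{-1}$. By (\ref{Theta})
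and (\ref{V}),
\begin{equation}\label{past}
\Ad\tilde V(1/b)\A(W)=\A(\cO(0^-,be_0)),\qquad b>0 .
\end{equation}
The criterion shows that the local algebras can be recovered from one wedge
algebra and the flows of its two horizons.

\begin{Cor}\label{recon}
If $\A$ is Haag dual and $0<a<b$, then
\[
\A(\cO(ae_0,be_0))=\Ad V(a)\A(W)\cap\Ad\tilde V(1/b)\A(W).
\]
\end{Cor}

\begin{proof}
The inclusion $\subset$ holds by isotony. If $X=X^*$ belongs to the right hand
side, then $X\Omega\in K(C(ae_0))$, and $X\Omega$ is confined by $be_0$ because of
(\ref{past}). Apply Proposition \ref{criterion} and Lemma \ref{operator}.
\end{proof}

\subsection{Two continuation lemmas}
The first lemma propagates localization in time. For $c>0$ set
\[
L_c=\bigcap_{|z|\geq c}K(0,z).
\]
These closed real subspaces increase with $c$, and $D(\lambda)L_c=L_{\lambda c}$.
Vectors in $L_c$ are confined by $ce_0$.

\begin{Lemma}\label{time}
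Let $\xi\in K$ and $0\leq t_0<t_1$. If $V(t)\xi\in L_c$ for all $t\in(t_0,t_1)$,
then
\[
V(t)\xi\in L_{c\max(1,\,t/t_1)}\qquad\text{for all }t>0 .
\]
\end{Lemma}

\begin{proof}
Let $\eta\perp L_c$, and consider $F(t,\lambda)=(\eta,V(t)D(\lambda)\xi)$ on
$\R\times(0,\infty)$. It extends holomorphically to $\im t>0$, $\im\lambda>0$.
Regard $t,\lambda$ as the light ray coordinates of a two-dimensional Minkowski
spacetime. By Lemma \ref{holmgren}, $S=\supp\im F$ has causal normals.

Since $V(t)D(\lambda)\xi=D(\lambda)V(t/\lambda)\xi$, the set $S$ misses the open
triangle
\[
\{(t,\lambda):0<\lambda<1,\ t_0<t/\lambda<t_1\}.
\]
Let $(t,\lambda)\in(0,t_1)\times(0,1)$, and pick $t_*\in(t_0,t_1)$ with $t_*>t$. For
small $\delta$, the point $(t,\lambda)$ lies timelike between $\delta(t_*,1)$ and
$(1-\delta)(t_*,1)$. The segment joining these two points is timelike and lies in
the triangle. It can be deformed, through timelike curves with the same
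endpoints, into a curve through $(t,\lambda)$. By Lemma \ref{tube},
$(t,\lambda)\notin S$.

As $\eta$ was arbitrary, $V(t)D(\lambda)\xi\in L_c$, and by continuity this holds
for $0<t\leq t_1$, $0<\lambda\leq1$. For $t\leq t_1$ take $\lambda=1$. For $t>t_1$
use $V(t)\xi=D(t/t_1)V(t_1)D(t_1/t)\xi$.
\end{proof}

The second lemma propagates localization in space.

\begin{Lemma}\label{ray}
Let $w\neq z$ be finite and $\chi\in K(w,\infty)\cap K(w,z)$. Then
$\chi\in K(w,w+\lambda(z-w))$ for all $\lambda\geq1$.
\end{Lemma}

\begin{proof}
Let $g\in G$ be the map $u\mapsto(u-w)/|u-w|^2$ followed by a reflection in a
hyperplane through $0$, and put $b=gz$. Then $U(g)\chi\perp K+U(b)K$, and we have
to show that $U(g)\chi\perp U(b/\lambda)K$. It is enough to prove
\[
U(sb)K\subset K+U(b)K,\qquad0\leq s\leq1 .
\]
Write $U(sb)=e^{isQ}$. By Theorem \ref{spectrum} and Borchers' theorem,
$\Delta^{it}Q\Delta^{-it}=e^{-2\pi t}Q$ and $JQJ=Q$. So the spectral projection $E$
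of $Q$ for $[0,\infty)$ commutes with $\Delta$ and $J$, and $K=EK\oplus(1-E)K$.

A one-parameter group with positive generator, satisfying Borchers' relations
with the modular objects of a standard subspace, maps that subspace into itself
for positive times \cite[Thm.~3.2]{BGL02}. Hence $e^{isQ}EK\subset K$ and
$e^{-i(1-s)Q}(1-E)K\subset K$. The last inclusion reads
$e^{isQ}(1-E)K\subset U(b)K$.
\end{proof}

\section{Rigidity of the Dethermalizing Flow}

\begin{Thm}\label{main}
Let $\A$ be a Haag dual net on $dS^d$, $d\geq2$, satisfying {\bf a)}--{\bf d)}.
The following are equivalent:
\begin{itemize}
\item[$(i)$] $\A$ is conformal.
\item[$(ii)$] $\Ad V(t)\A(\cO)=\A(\mu_t\cO)$ whenever $\cO\Subset\N$ and
$\mu_t\cO\Subset\N$.
\item[$(iii)$] There are $t\neq0$ and double cones $\cO,\cO_1\Subset\N$ with
$\Ad V(t)\A(\cO)\subset\A(\cO_1)$.
\item[$(iv)$] There are $t\neq0$ and a double cone $\cO\Subset\N$, with
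$\mu_t\cO\Subset\N$, such that each connected component of $\frH$ is met by a
wedge $W_1\supset\mu_t\cO$ with $\Ad V(t)\A(\cO)\subset\A(W_1)$.
\end{itemize}
\end{Thm}

We split the main implication into four lemmas, each improving the localization
given by the previous one. In all of them $\A$ is Haag dual, and $(iii)$ or $(iv)$
is assumed to hold for $t=t_*$. Whenever we apply Proposition \ref{criterion} or
Lemma \ref{operator}, the required localization in a forward cone or wedge comes
from Corollary \ref{always}.

\begin{Lemma}\label{rough}
There are $\eps_0>0$ and $\kappa>1$ such that, for $y\in\N$ and $t>-y_0$,
\[
V(t)K(\cO_{\eps_0}(y))\subset\hat K(\cO(\mu_ty,q)),\qquad
q=(\kappa\max(y_0,y_0+t),\by).
\]
\end{Lemma}

\begin{proof}
We first find $\eps_0>0$, a bounded open interval $I\subset(-1,\infty)$ and $R>0$
such that
\begin{equation}\label{start}
V(t)\psi\text{ is confined by }Re_0,\qquad t\in I,\quad\psi\in K(\cO_{\eps_0}(e_0)).
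\end{equation}
We use the identity $V(\lambda t_*)=D(\lambda)V(t_*)D(1/\lambda)$ for $\lambda$ near
$1$. It is here that $t_*\neq0$ matters.

Assume $(iii)$. After a space translation, $\cO_1\subset\cO(ae_0,ce_0)$ with
$0<a<c$. Choose $\cO_{\eps_0}(y)\Subset\cO$ and let $\psi\in K(\cO_{\eps_0}(y))$. By
the identity, $V(t)\psi\in L_{2c}$ for $t$ in a neighbourhood of $t_*$ independent
of $\psi$. If $t_*<0$, note that $V(t_*)\psi\in K(C(ae_0))$, so that
$\xi=V(t_*-a)\psi\in K$. Lemma \ref{time}, applied to $\xi$, then gives
$V(t)\psi\in L_{c'}$ for $t\in(1,2)$, with $c'$ independent of $\psi$. For either
sign of $t_*$, the vectors $V(t)\psi$ are thus confined by a fixed point for $t$
in an open interval of positive numbers. Moving $y$ to $e_0$ by a translation and
a dilation, we get (\ref{start}).

Assume $(iv)$. After a translation and a dilation, $\cO_{\eps_0}(e_0)\Subset\cO$ for
some $\eps_0$, and then $t_*>-1$. Write $W_1=W(w,z)$, with $w,z$ finite. By
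(\ref{inwedge}), also $W(w,\infty)$ contains $\mu_{t_*}\cO$. By Corollary
\ref{always} and Lemma \ref{ray}, $V(t_*)K(\cO)\subset K(w,z')$ for all $z'$ on the
half-line starting at $z$ in the direction $z-w$.

For $\lambda$ near $1$, the space $V(t_*)K(\lambda^{-1}\cO_{\eps_0}(e_0))$ is
contained in $V(t_*)K(\cO)$ and is rotation invariant. If $d\geq3$, the rotated
half-lines cover the complement of a ball, while the rotated points $w$ stay
bounded. If $d=2$, the two components of $\frH$ correspond to the two signs of
$z-w$, and the two half-lines cover the complement of a bounded interval. In both
cases the vectors of this space are confined by a point independent of $\lambda$.
The identity gives (\ref{start}), with $I$ a neighbourhood of $t_*$.

Now enlarge $R$ so that $R>1+\sup I$. By (\ref{start}) and Proposition
\ref{criterion},
\[
V(t)\psi\in\hat K(\cO((1+t)e_0,Re_0))\subset L_R,\qquad t\in I .
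\]
Lemma \ref{time}, applied to $\xi=V(-1)\psi\in K$, gives a $\kappa>1$, independent
of $\psi$, with $V(t)\psi\in L_{\kappa\max(1,1+t)}$ for all $t>-1$. Proposition
\ref{criterion} yields the statement for $y=e_0$. The general case follows by
translation and dilation.
\end{proof}

The constant $\kappa$ may be large. We remove it by letting the flow act on the
test vectors instead: near past infinity, and for short times, the error in Lemma
\ref{rough} is harmless.

\begin{Lemma}\label{sharp}
For $0<\eps\leq\eps_0$, $y\in\N$ and $t\geq0$,
\[
\Ad V(t)\A(\cO_\eps(y))\subset\A(\cO_\eps(\mu_ty)).
\]
\end{Lemma}

\begin{proof}
We may take $y=e_0$. Let $\psi\in K(\cO_\eps(e_0))$ and $0<s<1/\kappa$. The vector
$V(-s)\psi$ is confined, by Lemma \ref{rough}. We show that it vanishes at every
$z$ with $|z|>1+\eps$.

By Lemma \ref{rough} again,
\[
V(s)K(\cO_{\eps_0}(x))\subset\hat K(\cO(p',q')),\qquad
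p'=(x_0+s,\bx),\quad q'=(\kappa(x_0+s),\bx).
\]
For $x$ close to $(0,z)$ we have $q'_0<1$ and $|\bx|>1+\eps$. Hence $e_0\not\ll q'$
and $p'\not\ll(1+\eps)e_0$. By (\ref{orth}), $\psi\perp V(s)K(\cO_{\eps_0}(x))$, that
is, $V(-s)\psi\perp K(\cO_{\eps_0}(x))$.

Proposition \ref{criterion} now gives $V(-s)\psi\in L_{1+\eps}$ for $0<s<1/\kappa$.
Apply Lemma \ref{time} to $\xi=V(-1)\psi$, with $t_1=1$. We obtain
$V(t)\psi\in L_{(1+\eps)(1+t)}$ for $t\geq0$. By Proposition \ref{criterion},
$V(t)\psi\in\hat K(\cO_\eps(\mu_te_0))$, and Lemma \ref{operator} concludes the
proof.
\end{proof}

\begin{Lemma}\label{forward}
For every double cone $\cO\Subset\N$ and every $t>0$,
$\Ad V(t)\A(\cO)\subset\A(\mu_t\cO)$.
\end{Lemma}

\begin{proof}
We begin by deriving the amount of additivity that we need. Let $\eps\leq\eps_0$.
By Lemma \ref{span}, $K$ is the closed span of the $K(\cO_\eps(ae_0))$, $a>0$. By
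Lemma \ref{sharp}, $K(C(e_0))=V(1)K$ is then the closed span of those with $a>1$.
Transforming this statement by $\Theta$ and by $U$, we find that, for every
timelike geodesic $\g$ and all small $\ell>0$,
\begin{equation}\label{half}
K(\g[-\infty,0])=\overline{\sum_{s<-\ell}K(\g[s,s+\ell])}\,.
\end{equation}

Let $\cO=\cO(p,q)$, and let $\g$ be the timelike geodesic from the boundary point
$(0,\bp)$ with $\g(0)=q$. Then $\cO\subset\g[-\infty,0]$. By (\ref{half}) and
(\ref{small}), for every $\eps\leq\eps_0$, the space $K(\cO)$ lies in the closed span
of the $K(\cO_\eps(y))$ with $y\in\g$, $y\ll q$. For such $y$, (\ref{inwedge}) gives
\[
\cO_\eps(\mu_ty)\subset W(\bp,z)\qquad\text{if }|z-\bq|\geq(1+\eps)(q_0+t).
\]
By Lemma \ref{sharp}, $V(t)K(\cO)\subset K(\bp,z)$ for these $z$. Since $\eps$ is
arbitrary, the vectors of $V(t)K(\cO)$ are confined by $\mu_tq$. The statement
follows from Proposition \ref{criterion} and Lemma \ref{operator}.
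\end{proof}

\begin{Lemma}\label{backward}
For $\cO=\cO(p,q)\Subset\N$ and $0<s<p_0$,
$\Ad V(-s)\A(\cO)\subset\A(\mu_{-s}\cO)$.
\end{Lemma}

\begin{proof}
We may take $\bp=0$. Let $\psi\in K(\cO)$. By Lemma \ref{forward}, there is $c$ with
$V(t)\psi\in L_c$ for $0<t<1$. Lemma \ref{time}, applied to $\xi=V(-p_0)\psi\in K$,
shows that $V(-s)\psi\in L_c$. So $V(-s)\psi$ is confined.

Let $|z-\bq|>q_0-s$. By Lemma \ref{forward},
$V(s)K(\cO_{\eps_0}(x))\subset K(\cO(p',q'))$, where both $p'$ and $q'$ tend to
$(s,z)$ as $x\to(0,z)$. For $x$ close to $(0,z)$ we therefore have $p\not\ll q'$ and
$p'\not\ll q$. By (\ref{orth}), $V(-s)\psi$ vanishes at $z$. Proposition
\ref{criterion} gives $V(-s)\psi\in\hat K(\mu_{-s}\cO)$, and we conclude by Lemma
\ref{operator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(ii)$: In a conformal net, $\mu$ is implemented covariantly by a
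group with positive generator fixing $\Omega$ \cite[Thm.~4.6]{GL}. By uniqueness,
this group is $V$.

Clearly $(ii)$ implies $(iii)$ and $(iv)$. Each of these implies $(ii)$, by Lemmas
\ref{forward} and \ref{backward}.

$(ii)\Rightarrow(i)$: We verify (\ref{lmc}). By $G$-covariance, it is enough to
consider $\cO=\cO(e_0,(1+b)e_0)$ with $b>0$. Set
\[
\varphi=\mu_1\,\theta\,\mu_{1/b}\,\theta^{-1},\qquad\Phi=V(1)\tilde V(1/b).
\]
Then $\varphi$ is a conformal transformation, connected to the identity, with
$\varphi W=\cO$, and $\Phi\Omega=\Omega$. By $(ii)$ and (\ref{Theta}),
\begin{equation}\label{Phi}
\Ad\Phi\,\A(\tilde\cO)=\A(\varphi\tilde\cO),\qquad\tilde\cO\Subset W .
\end{equation}
The algebras $\A(\tilde\cO)$, $\tilde\cO\Subset W$, generate a subalgebra of $\A(W)$
which is cyclic on $\Omega$ and invariant under the modular group. By Takesaki's
theorem it is $\A(W)$. Hence $\Ad\Phi\,\A(W)$ is the subalgebra of $\A(\cO)$
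generated by the double cones with closure in $\cO$.

On the other hand, for $0<a<1$, $(ii)$ and (\ref{past}) give
\[
\Ad V(a-1)\A(\cO)=\A(\cO(ae_0,(a+b)e_0))\subset\Ad\tilde V(1/(a+b))\A(W).
\]
Letting $a\to0$ and using strong continuity, we get
$\A(\cO)\subset\Ad\Phi\,\A(W)$. So $\A(\cO)=\Ad\Phi\,\A(W)$. In particular, the
algebra of any double cone is generated by the double cones with closure inside it.

It follows that $\Delta_\cO^{is}=\Phi\Delta^{is}\Phi^*$. By (\ref{Phi}), relation
(\ref{lmc}) holds for $\tilde\cO\Subset\cO$. By the generation property just proved,
it holds for all $\tilde\cO\subset\cO$. The Guido-Longo criterion shows that $\A$ is
conformal.
\end{proof}

Combining the theorem with Corollary \ref{always}, we see that the localization in
wedges given there cannot be improved.

\begin{Cor}
Let $\A$ be a Haag dual net on $dS^d$, $d\geq3$, which is not conformal. Let
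$t\neq0$, $\cO\Subset\N$, $\mu_t\cO\Subset\N$, and let $W_1\supset\mu_t\cO$ be a
wedge. Then
\[
\Ad V(t)\A(\cO)\subset\A(W_1)\iff W_1\subset\N .
\]
\end{Cor}

\begin{proof}
A wedge which meets $\N$ without being contained in it meets $\frH$, and $\frH$ is
connected.
\end{proof}

\section{Final Comments}

{\it Haag duality.} Theorems \ref{spectrum} and \ref{converse} and Proposition
\ref{criterion} do not use it. In Theorem \ref{main} it enters through Lemma
\ref{operator} and (\ref{Theta}). Every net has a Haag dual extension with the same
wedge algebras \cite[Prop.~2.4]{GL}, and the theorem applies to this extension with
its own dethermalizing flow. We do not claim that the flows of the two nets
coincide.

{\it Two dimensions.} Haag dual nets on $dS^2$ correspond to pseudonets on $S^1$
with intersection cyclicity. Conformal invariance is expressed in
\cite[Thm.~5.11]{GL} by an identity for all quadruples of nested intervals and all
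modular times. By Theorem \ref{main}, this family of identities is equivalent to a
single inclusion. We do not know whether, for $d=2$, one component of the horizon
would suffice in condition $(iv)$.

{\it Regions crossing the horizon.} By the PCT symmetry, the results of Section 5
have counterparts for double cones on the other side of $\frH$. For a non-conformal
net we have obtained no localization statement for the evolution of a double cone
that meets $\frH$, a case also left aside in \cite[Rem.~4.11]{GL}.

\end{document}
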